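\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sol}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capp}{\operatorname{cap}_p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\title{Homogenization for the $p$-Laplacian in arbitrarily perforated domains:\\ $L^\infty$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Dirichlet problems for equations of $p$-Laplace type, $1<p<\infty$, outside a sequence of closed sets $\Gamma_n\subset\R^d$ about which nothing is assumed. We prove that correctors approximate the solutions $u_n$ in the supremum norm, all the way up to $\Gamma_n$. If the homogenized limit $u_*$ is continuous, and only then, $u_n$ is uniformly close to $u_*$ times a local capacitary profile of $\Gamma_n$. For an arbitrary limit, we obtain an $L^\infty$ version of the corrector theorem of Dal Maso and Murat. It follows from an additive boundary Harnack inequality valid in every open set: for bounded solutions $u,v$, the quantity $u(x)v(y)-u(y)v(x)$ is at most a negative power of $\log(1/|x-y|)$, with constants independent of the set. In the linear case a H\"older bound holds, but we show that no such bound exists when $p<2-2/d$. For separated cavities, we also find a necessary and sufficient condition for the uniform validity of the ansatz built from single-cavity potentials. The main tool is an $L^1$ to $L^\infty$ estimate for the difference of two solutions that does not depend on the domain.
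\end{abstract}

\noindent{\bf Mathematics Subject Classification MSC 2020:} 35B27, 35J92, 31C45, 35B45.

\section{Introduction}
This paper concerns the pointwise behavior of solutions of $p$-Laplace type equations in a domain from which an arbitrary closed set has been removed. Let $d\ge2$ and $1<p<\infty$, let $D\subset\R^d$ be open, and let $\Gamma\subset\R^d$ be closed. We speak of $\Gamma$ as the set of {\bf cavities}, although it may well be connected. Consider the problem
\begin{equation}\label{eq:problem}
\left\{\begin{array}{lll}
-\dv\A(x,\nabla u)=f&\mbox{in}&D\setminus\Gamma,\\
u=0&\mbox{on}&D\cap\Gamma.
\end{array}\right.
\end{equation}
The model is the $p$-Laplacian $\Delta_p$, for which $\A(x,\xi)=|\xi|^{p-2}\xi$. In general, $\A$ is measurable in $x$ and continuous in $\xi$, and it satisfies two {\bf hypotheses} for some $\Lambda\ge1$:
\begin{description}
\item[(${\bf H_1}$)] $|\A(x,\xi)|\le\Lambda|\xi|^{p-1}$, and $\A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi)$ for real $t\neq0$.
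\item[(${\bf H_2}$)] $(\A(x,\xi)-\A(x,\zeta))\cdot(\xi-\zeta)\ge\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$ for $\xi\ne\zeta$.
\end{description}
There is no hypothesis on $\Gamma$. We write $\Sol(\Gamma,D)$ for the set of weak solutions $u\in H^{1,p}_{loc}(D)$ of \eqref{eq:problem} with $|u|\le1$, where $f$ ranges over all measurable functions with $|f|\le1$. (The boundary condition is made precise in Section \ref{sec:prelim}.) For instance, if $P$ is the $p$-equilibrium potential of a compact set $\Gamma$, then $1-P\in\Sol(\Gamma,\R^d)$.

Now let $u_n\in\Sol(\Gamma_n,D)$. The operator and the right-hand side may also depend on $n$, with $p$ and $\Lambda$ fixed. Along a subsequence, $u_n$ converges in $L^1_{loc}(D)$ to a {\bf homogenized limit} $u_*$. The convergence is usually not uniform, because $u_n$ drops to $0$ on each cavity. Gordon, Nazarov and Peres \cite{GNP} found a uniform approximation of $u_n$ when the cavities are small, well separated, of equal capacity, and equidistributed on a sphere. We show that a uniform approximation exists for every sequence $\Gamma_n$.

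A general set has no individual cavities, so we use all of $\Gamma$ near a given point. Let $V_{z,\delta}$ be the capacitary potential, for the operator $\A$, of $\Gamma\cap\bar B(z,\delta)$ in $B(z,2\delta)$. Define
\begin{equation}
W_{z,\delta}:=1-V_{z,\delta},\qquad W^\delta(x):=W_{x,\delta}(x).
\end{equation}
We call $W^\delta$ the {\bf local profile} of $\Gamma$, and write $W_n^\delta$ for the local profile of $\Gamma_n$. Throughout the introduction, $C$ and $\theta$ are positive constants that depend only on $d,p,\Lambda$.

\begin{theorem}\label{t:1}
{\rm(a)} Let $\Gamma$ be closed, $0<\delta\le1$, $u\in\Sol(\Gamma,B(z,3\delta))$ and $c\in[-1,1]$. Then
\begin{equation}\label{eq:key}
\sup_{B(z,\delta/2)}|u-cW_{z,\delta}|\le C\Bigl(\delta+\fint_{B(z,3\delta)}|u-c|\Bigr)^\theta .
\end{equation}
{\rm(b)} Let $\Gamma_n$ be closed, and let $u_n\in\Sol(\Gamma_n,D)$ converge to $u_*$ in $L^1_{loc}(D)$. If $u_*$ is continuous, then
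\begin{equation}\label{eq:ansatz}
\lim_{\delta\to0}\,\limsup_{n\to\infty}\,\sup_Q|u_n-u_*W_n^\delta|=0\qquad\mbox{for every compact }Q\subset D.
\end{equation}
Conversely, \eqref{eq:ansatz} implies that $u_*$ agrees a.e.\ with a continuous function.
\end{theorem}

The estimate also transfers rates. If $u_*$ is H\"older continuous with exponent $\beta\le1$ and $\|u_n-u_*\|_{L^1(D)}\le\eps_n$, then \eqref{eq:key} with $\delta=\eps_n^{1/(d+1)}$ bounds the supremum in \eqref{eq:ansatz} by $O(\eps_n^{\beta\theta/(d+1)})$.

\medskip
\noindent{\bf Example.} For the Laplacian in $\R^3$ and compact $\Gamma_n$, let $u_n(x)$ be the probability that Brownian motion from $x$ never meets $\Gamma_n$. Then $W_n^\delta(x)$ is the probability of leaving $B(x,2\delta)$ before meeting $\Gamma_n\cap\bar B(x,\delta)$, and \eqref{eq:ansatz} splits $u_n$ into a local and a macroscopic escape probability. The theorem gives this splitting at every point and for every $p$, whether $\Gamma_n$ is a cloud of overlapping grains, a cage of wires or a fractal.

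\medskip
Homogenized limits can be discontinuous. The next theorem requires nothing of the limit. We denote the average of $g$ over $B(x,r)$ by $\langle g\rangle_r(x)$.

\begin{theorem}\label{t:2}
Let $0<r\le1/2$.

\noindent{\rm(a)} For every closed set $\Gamma$ and all $u,v\in\Sol(\Gamma,B(z,1))$,
\begin{equation}\label{eq:det}
|u(x)v(y)-u(y)v(x)|\le C\bigl(\log\tfrac1r\bigr)^{-\theta}\qquad\forall x,y\in B(z,r).
\end{equation}
{\rm(b)} Let $\Omega_n\subset B(0,1)$ be arbitrary open sets and let $|f_n|\le1$. Let $u_n,w_n\in H_0^{1,p}(\Omega_n)$ solve
$$-\dv\A_n(x,\nabla u_n)=f_n,\qquad-\dv\A_n(x,\nabla w_n)=1\qquad\mbox{in }\Omega_n.$$
Extend them by $0$, and pass to a subsequence along which $u_n\to u_*$ and $w_n\to w_*$ in $L^1(\R^d)$. Then
\begin{equation}\label{eq:DM}
\limsup_{n\to\infty}\Bigl\|u_n-\frac{\langle u_*\rangle_r}{\langle w_*\rangle_r+r}\,w_n\Bigr\|_{L^\infty(\R^d)}\le C\bigl(\log\tfrac1r\bigr)^{-\theta}.
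\end{equation}
If $w_*$ is continuous on $\R^d$, then $\|u_n-(u_*/w_*)w_n\|_{L^\infty(\R^d)}\to0$, where $0/0:=0$.
\end{theorem}

Thus one sequence $w_n$ carries the fine structure of all solutions in the supremum norm. The data enter only through a Lipschitz factor that does not depend on $n$.

When can the local profile be replaced by a sum of single-cavity potentials, as in \cite{GNP}? Consider the $p$-Laplacian with $1<p<d$. We call the cavities {\bf separated} if $\Gamma_n=\bigcup_{s\in S_n}K_s$, where $S_n$ is a finite set of anchors, $K_s\subset\bar B(s,r_s)$ is compact, the balls $B_s=B(s,\rho_s)$ are pairwise disjoint and lie in a fixed compact subset of $D$, and
\begin{equation}
\max_{s\in S_n}\rho_s\to0,\qquad\max_{s\in S_n}\frac{r_s}{\rho_s}\to0,\qquad
\mu_n:=\sum_{s\in S_n}\capp(K_s)\,\delta_s\overset{*}{\rightharpoonup}\mu
\end{equation}
for a finite measure $\mu$. Let $V_s$ be the $p$-potential of $K_s$ in $B_s$, extended by $0$. The interaction between cavities at distance less than $\delta$ is measured by
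\begin{equation}
I_n(\delta):=\max_{s\in S_n}\int_{\rho_s}^\delta\Bigl(\frac{\mu_n(B(s,t))}{t^{d-p}}\Bigr)^{\frac1{p-1}}\frac{dt}t .
\end{equation}

\begin{theorem}\label{t:3}
Suppose that the cavities are separated. Let $u_n\in\Sol(\Gamma_n,D)$ be nonnegative and $p$-harmonic in $D\setminus\Gamma_n$, and let $u_n\to u_*$ in $L^1_{loc}(D)$. If
\begin{equation}\label{eq:W}
\lim_{\delta\to0}\limsup_{n\to\infty}I_n(\delta)=0,
\end{equation}
then $u_*$ has a continuous representative, $\Delta_pu_*=u_*^{p-1}\mu$ in $D$, and
\begin{equation}\label{eq:single}
u_n-u_*\Bigl(1-\sum_{s\in S_n}V_s\Bigr)\to0\qquad\mbox{locally uniformly in }D.
\end{equation}
Conversely, if $u_*$ is continuous and positive and \eqref{eq:single} holds, then \eqref{eq:W} holds.
\end{theorem}

In the setting of \cite{GNP}, in the critical window and below it, $\mu_n(B(s,t))=O(t^{d-1})$ for $t\ge\rho_s$. Hence $I_n(\delta)=O(\delta)$, and \eqref{eq:single} gives the $L^\infty$ approximation found there. For independent random anchors on the sphere, we show in Section \ref{sec:conc} that the single-cavity ansatz is uniformly accurate exactly when $p>(d+1)/2$, while \eqref{eq:ansatz} holds for all $1<p<d$.

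For linear equations with $f=0$, the bound \eqref{eq:det} improves to a power of $r$ (see Section \ref{sec:conc}). Our last result shows that this is false for the $p$-Laplacian.

\begin{theorem}\label{t:4}
Let $d\ge3$ and $1<p<2-2/d$. There are no constants $C_0,\alpha>0$ such that
\begin{equation}\label{eq:holder}
|u(x)v(y)-u(y)v(x)|\le C_0r^\alpha\qquad\forall r\le1/2,\quad\forall x,y\in B(0,r)
\end{equation}
holds for all closed sets $\Gamma$ and all $u,v\in\Sol(\Gamma,B(0,1))$ that are $p$-harmonic off $\Gamma$.
\end{theorem}

\noindent{\bf Related work.}
The capacitary term in the limit equation goes back to Marchenko and Khruslov (see \cite{MK}) and to Cioranescu and Murat \cite{CM}. For arbitrary perforations and nonlinear equations, the limits were described by Dal Maso and Defranceschi \cite{DD} and by Dal Maso and Murat \cite{DM97}. The corrector $w_n$ in Theorem \ref{t:2}(b) is taken from \cite{DM97}, where approximation in the energy norm is proved; see \cite{CC,DM04} for varying operators. Skrypnik \cite{Sk96} treated cavities of general shape in Sobolev norms, under a bound on their local capacity. Random cavities that cluster are homogenized in \cite{GHV,SZZ}, also in integral norms.

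The uniform corrector estimates known to us all concern periodic cavities or small separated ones. Skrypnik \cite{Sk93} proved that the remainder of an asymptotic expansion tends to zero uniformly for nonlinear problems in domains with a fine-grained boundary. Maz'ya and Movchan \cite{MM} obtained uniform approximations for the Laplacian. The sphere is treated in \cite{GNP} for $p<d$ and by Gordon and Peres \cite{GP} for $p=d$. The sufficiency part of Theorem \ref{t:3} belongs to this line of work. For arbitrary domains, Bucur \cite{Bu} characterized the case in which the solutions converge uniformly without a corrector. The usual, multiplicative, boundary Harnack principle requires geometric assumptions; see Hara \cite{Ha} for uniform domains.

\medskip
\noindent{\bf Roadmap.}
Integral estimates leave an exceptional set of small capacity. When $p\le d-1$, this set can cross every sphere around a point, so the comparison principle alone does not remove it. For linear equations one uses that $|u-v|$ is a subsolution. For $p\ne2$, the equation for $u-v$ has the uncontrolled weight $(|\nabla u|+|\nabla v|)^{p-2}$.

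After the preliminaries in Section \ref{sec:prelim}, we overcome this difficulty in Section \ref{sec:diff} by using truncations of $u-v$ as cutoff functions in the energy estimates for $u$ and $v$. This closes a De Giorgi iteration. The outcome is analogous to the stability estimate for the complex Monge--Amp\`ere equation in \cite{GKZ}. Theorems \ref{t:1} and \ref{t:2} are deduced in Section \ref{sec:main}. Section \ref{sec:sep} derives Theorem \ref{t:3} from the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}, and Section \ref{sec:ex} contains the construction for Theorem \ref{t:4}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Until Section \ref{sec:ex}, the constants $C$ depend only on $d,p,\Lambda$ and may change from line to line. The exponent $\theta$ of the introduction is the smallest of those obtained below.

Sobolev functions are identified with their quasicontinuous representatives, and the boundary condition in \eqref{eq:problem} means that $u=0$ quasi-everywhere (q.e.) on $D\cap\Gamma$. A function in $H^{1,p}(\R^d)$ belongs to $H_0^{1,p}(\Omega)$ if and only if it vanishes q.e.\ outside $\Omega$ \cite[Theorem 4.5]{HKM}. This justifies all the test functions below. We take solutions to be continuous in $D\setminus\Gamma$ and equal to $0$ at every point of $D\cap\Gamma$. Then, for solutions $u,v$ and $c\ge0$, the suprema of $(u-v)_+$ and $(u-c)_+$ over open sets equal their essential suprema.

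The capacitary potential of a compact set $K$ in a ball $B$ is the function $V\in H_0^{1,p}(B)$ with $V=1$ on $K$ and $\dv\A(x,\nabla V)=0$ in $B\setminus K$. It takes values in $[0,1]$ and increases with $K$ and with $B$. Since $\A$ is odd, $cW_{z,\delta}\in\Sol(\Gamma,B(z,\delta))$ for $|c|\le1$. The change of variables $x\mapsto z+\delta x$ preserves $({\rm H_1}),({\rm H_2})$ and multiplies $f$ by $\delta^p$.

Write $\mathcal D(\xi,\zeta)$ for the left-hand side of $({\rm H_2})$, and set
$$\sigma:=\min\{1,p/2\},\qquad a:=\sigma/p .$$
By $({\rm H_2})$, considering $p\ge2$ and $p<2$ separately,
\begin{equation}\label{eq:mono}
|\xi-\zeta|^p\le C\,\mathcal D(\xi,\zeta)^\sigma(|\xi|+|\zeta|)^{p(1-\sigma)} .
\end{equation}

\subsection{Estimates for one solution}
\begin{lemma}[Caccioppoli inequality]\label{l:cacc}
Let $B$ be a ball of radius at most $3$ and let $u\in\Sol(\Gamma,B)$. If $\phi\in H^{1,p}(B)$ is nonnegative, bounded and compactly supported in $B$, then
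$$\int(1+|\nabla u|^p)\phi^p\le C\int|\nabla\phi|^p .$$
\end{lemma}
\begin{proof}
Testing \eqref{eq:problem} with $u\phi^p$ gives
$$\Lambda^{-1}\int|\nabla u|^p\phi^p\le p\Lambda\int|\nabla u|^{p-1}\phi^{p-1}|\nabla\phi|+\int\phi^p.$$
Now apply the inequalities of Young and Poincar\'e.
\end{proof}
In particular, every sequence $u_n\in\Sol(\Gamma_n,D)$ is bounded in $H^{1,p}_{loc}(D)$, and so is precompact in $L^1_{loc}(D)$. The next lemma is also standard; part (b) is the device of Gariepy and Ziemer \cite{GZ}.

\begin{lemma}\label{l:sub}
Let $0<R\le1$ and $u\in\Sol(\Gamma,B(z,3R))$.

\noindent{\rm(a)} For $c\ge0$,
$$\sup_{B(z,2R)}(u-c)_+\le C\fint_{B(z,3R)}(u-c)_++C\bigl(R^p\|f\|_\infty\bigr)^{\frac1{p-1}} .$$
{\rm(b)} Let $M(t)=\sup_{B(z,t)}u_+$. For some $q=q(d,p,\Lambda)\in(0,1]$,
$$\fint_{B(z,R)}\bigl(M(2R)-u_+\bigr)\le C\bigl(M(2R)-M(R)+R\bigr)^q .$$
\end{lemma}
\begin{proof}
Test \eqref{eq:problem} with $\phi\min\{(u-c)_+/t,1\}$, where $0\le\phi\in C_0^\infty(B(z,3R))$. Discard the nonnegative term in which the second factor is differentiated, and let $t\downarrow0$. This yields
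$$-\dv\A(x,\nabla(u-c)_+)\le\|f\|_\infty\qquad\mbox{in all of }B(z,3R).$$
Part (a) is the local boundedness estimate for such subsolutions. For (b), the function $h=M(2R)-u_+$ satisfies $0\le h\le1$ and $-\dv\A(x,\nabla h)\ge-1$ in $B(z,2R)$. The weak Harnack inequality states that, for some $q\in(0,1]$,
$$\Bigl(\fint_{B(z,R)}h^q\Bigr)^{1/q}\le C\Bigl(\operatorname*{ess\,inf}_{B(z,R)}h+R^{\frac p{p-1}}\Bigr).$$
Since $h\le h^q$, (b) follows. For both estimates see \cite{Tr} or \cite[Chapter 3]{MZ}.
\end{proof}

\subsection{Wolff potentials and capacity}
Here $1<p<d$ and $\gamma:=\frac{d-p}{p-1}$. The following three facts are needed for Theorem \ref{t:3}.

First, let $h\ge0$ be $p$-superharmonic in $B(x,3R)$, with Riesz measure $\nu=-\Delta_ph$. By \cite[Theorem 1.6]{KM},
\begin{equation}\label{eq:KM}
C^{-1}\mathcal I^\nu(x,R)\le h(x)\le C\inf_{B(x,R)}h+C\,\mathcal I^\nu(x,2R),\qquad
\mathcal I^\nu(x,R):=\int_0^R\Bigl(\frac{\nu(B(x,t))}{t^{d-p}}\Bigr)^{\frac1{p-1}}\frac{dt}t .
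\end{equation}
Second, if uniformly bounded $p$-superharmonic functions $h_n$ converge to $h$ in $L^1_{loc}$, then $\Delta_ph_n\to\Delta_ph$ weakly as measures \cite{TW}. Third, for compact $K\subset\bar B(s,r)$ and $\rho>r$, we have by \cite[Lemma 2.2]{GNP}
\begin{equation}\label{eq:cap}
\capp(K)\le\capp(K,B(s,\rho))\le\bigl(1-(r/\rho)^\gamma\bigr)^{-p}\capp(K).
\end{equation}

\section{Bounding the difference of two solutions}\label{sec:diff}

\begin{theorem}\label{t:stab}
There is $\theta_0=\theta_0(d,p)>0$ such that for every closed set $\Gamma$ and all $u,v\in\Sol(\Gamma,B(0,1))$,
$$\sup_{B(0,1/2)}|u-v|\le C\Bigl(\int_{B(0,1)}|u-v|\Bigr)^{\theta_0}.$$
\end{theorem}
The two solutions share the operator $\A$, but their right-hand sides may differ.

\begin{proof}
By symmetry, it suffices to bound $u-v$ from above. Let $G=1+|\nabla u|+|\nabla v|$ and $m(E)=\int_EG^p$, so that $|E|\le m(E)$. Fix $h>0$, and for $j\ge0$ set
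$$k_j=h(1-2^{-j-1}),\qquad R_j=\tfrac12+2^{-j-2},\qquad E_j=\{x\in B(0,R_j):u-v>k_j\}.$$
The quantity that we iterate is
$$Y_j:=m(E_j)^{1-a}|E_j|^a\ge|E_j| .$$
Let $\psi_j=(u-v-k_j)_+$, so $0\le\psi_j\le2$. Choose $\eta_j\in C_0^\infty(B(0,R_j))$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B(0,R_{j+1})$ and $|\nabla\eta_j|\le C2^j$.

The function $\psi_j\eta_j^p$ vanishes on $\Gamma$. Testing both equations with it and subtracting, we get
$$\int_{E_j}\mathcal D(\nabla u,\nabla v)\,\eta_j^p\le C2^j\int_{E_j}G^{p-1}\le C2^j\,m(E_j)^{1-1/p}|E_j|^{1/p}.$$
The source terms are included in this bound because $G\ge1$. By \eqref{eq:mono} and H\"older's inequality,
$$\int|\nabla\psi_j|^p\eta_j^p\le C\Bigl(2^jm(E_j)^{1-1/p}|E_j|^{1/p}\Bigr)^\sigma m(E_j)^{1-\sigma}\le C2^jY_j .$$
Also $\int\psi_j^p|\nabla\eta_j|^p\le C2^{jp}|E_j|\le C2^{jp}Y_j$. Hence $\phi_j:=2^{j+2}h^{-1}\psi_j\eta_j$ satisfies
\begin{equation}\label{eq:phi}
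\phi_j\ge1\ \mbox{ on }E_{j+1},\qquad\int|\nabla\phi_j|^p\le C4^{jp}h^{-p}Y_j .
\end{equation}

Now use $\phi_j$ as the cutoff function in Lemma \ref{l:cacc}, for $u$ and for $v$. This gives
$$m(E_{j+1})\le\int G^p\phi_j^p\le C\int|\nabla\phi_j|^p .$$
On the other hand, by the Sobolev inequality,
$$|E_{j+1}|\le\int\phi_j^{p(1+1/d)}\le C\Bigl(\int|\nabla\phi_j|^p\Bigr)^{1+1/d}.$$
Combining these two bounds with \eqref{eq:phi}, and writing $b=a/d$, we obtain
$$Y_{j+1}\le C\bigl(4^{jp}h^{-p}Y_j\bigr)^{1+b}.$$
Let $N=p(1+b)/b$. If $Y_0\le c_0h^N$ for a small enough $c_0=c_0(d,p,\Lambda)$, induction gives $Y_j\le4^{-jN}Y_0$. In that case $|E_j|\to0$, so $u-v\le h$ in $B(0,1/2)$.

Finally, $m(B(0,3/4))\le C$ by Lemma \ref{l:cacc}, so Chebyshev's inequality gives $Y_0\le C(\|u-v\|_{L^1}/h)^a$. The condition on $Y_0$ therefore holds whenever $h\ge C\|u-v\|_{L^1}^{a/(a+N)}$.
\end{proof}

\section{Asymptotics up to the cavities: Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{sec:main}

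\begin{proof}[Proof of Theorem \ref{t:1}(a)]
Let $\eps$ be the quantity in parentheses in \eqref{eq:key}. We may assume that $\eps\le1$ and, replacing $u$ by $-u$ if necessary, that $c\ge0$. Rescale $B(z,\delta)$ to $B(0,1)$, so that $|f|\le\delta^p\le\eps^p$, and write $V$ and $W=1-V$ for the rescaled potential and profile. We will show that $u$ and $cW$ are close in $L^1$.

Let $M=\max\{c,\sup_{B(0,2)}u\}$. By Lemma \ref{l:sub}(a), $M\le c+C\eps$. In $B(0,2)$, the function $\psi=(u-MW)_+$ satisfies $0\le\psi\le\min\{u_+,MV\}$, so it belongs to $H_0^{1,p}(B(0,2)\setminus\Gamma)$. Testing the equations for $u$ and $MW$ with $\psi$ gives
$$\int_{\{\psi>0\}}\mathcal D(\nabla u,M\nabla W)=\int f\psi\le C\eps .$$
Both $\nabla u$ and $\nabla V$ have norm at most $C$ in $L^p(B(0,2))$. For $u$ this is Lemma \ref{l:cacc}. For $V$, test its equation with $V-\phi$, where $\phi\in C_0^\infty(B(0,2))$ is a fixed function equal to $1$ on $\bar B(0,1)$. Thus \eqref{eq:mono} and H\"older's inequality give $\int|\nabla\psi|^p\le C\eps^\sigma$, and hence $\int\psi\le C\eps^a$.

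By the definition of $\psi$, we have $cV\le MV\le M-u+\psi$. Therefore
$$|u-cW|\le|u-c|+cV\le2|u-c|+(M-c)+\psi,$$
and $\int_{B(0,1)}|u-cW|\le C\eps^a$. Theorem \ref{t:stab}, applied to $u$ and $cW$, yields \eqref{eq:key} with exponent $a\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(a)]
We may assume that $r$ is smaller than any fixed constant. We look for a scale at which both $u$ and $v$ are nearly constant in the mean. Let $\Sigma(t)$ be the sum of the suprema over $B(z,t)$ of the four functions $u_+,(-u)_+,v_+,(-v)_+$. Each supremum is nondecreasing in $t$, and $0\le\Sigma\le4$. Put $J=\lfloor\log_2(1/(6\sqrt r))\rfloor$. One of the radii $R=2^{-j}\sqrt r$, $1\le j\le J$, satisfies
$$\Sigma(2R)-\Sigma(R)\le4/J,\qquad 6r\le R\le C/J.$$
Apply Lemma \ref{l:sub}(b) to $\pm u$ and $\pm v$. Since $u=u_+-(-u)_+$, and likewise for $v$, there are $c_1,c_2\in[-1,1]$ with
$$\fint_{B(z,R)}\bigl(|u-c_1|+|v-c_2|\bigr)\le CJ^{-q}.$$
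Let $W=W_{z,R/3}$. By Theorem \ref{t:1}(a),
$$|u-c_1W|+|v-c_2W|\le CJ^{-qa\theta_0}\qquad\mbox{in }B(z,R/6)\supset B(z,r).$$
The left-hand side of \eqref{eq:det} vanishes for the pair $c_1W,c_2W$, and all four functions are bounded by $1$. As $J$ is comparable to $\log(1/r)$, this proves \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(b)]
If $u_*$ is continuous, apply \eqref{eq:key} with $z=x\in Q$ and $c=u_*(x)$. We get
$$|u_n(x)-u_*(x)W_n^\delta(x)|\le C\Bigl(\delta+\operatorname*{osc}_{B(x,3\delta)}u_*+\fint_{B(x,3\delta)}|u_n-u_*|\Bigr)^\theta,$$
which implies \eqref{eq:ansatz}.

Conversely, assume \eqref{eq:ansatz}. Fix $z\in D$ and $0<\eps<1$. Choose a small $\delta$ such that $|u_n-u_*W_n^\delta|\le\eps$ in $B(z,\delta)$ for all large $n$. Let $v_n$ be the function $W_{z,\delta/2}$ associated with $\Gamma_n$, and pass to a subsequence along which $v_n\to v_*$ and $u_n\to u_*$ a.e.\ in $B(z,\delta/2)$. For $x$ in this ball, $\bar B(z,\delta/2)\subset\bar B(x,\delta)$ and $B(z,\delta)\subset B(x,2\delta)$, so $W_n^\delta(x)\le v_n(x)$. Thus $|u_n|\le|u_*|v_n+\eps$, and in the limit
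$$|u_*|(1-v_*)\le\eps\qquad\mbox{a.e.\ in }B(z,\delta/2).$$
By Theorem \ref{t:2}(a), rescaled to $B(z,\delta/2)$, there is $r>0$ such that $|u_*(x)v_*(y)-u_*(y)v_*(x)|\le\eps$ for a.e.\ $x,y\in B(z,r)$. If $|u_*|>\sqrt\eps$ at both $x$ and $y$, then $v_*\ge1-\sqrt\eps$ at both points, and so $|u_*(x)-u_*(y)|\le3\sqrt\eps$.

The essential range of $u_*$ on $B(z,r)$ is therefore covered by two intervals of total length $5\sqrt\eps$. It is connected, because $u_*\in H^{1,p}(B(z,r))$. Hence the essential oscillation of $u_*$ on $B(z,r)$ is at most $5\sqrt\eps$. Since $z$ and $\eps$ are arbitrary, $u_*$ has a continuous representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(b)]
The comparison principle and the standard global bound give $|u_n|\le w_n\le C$. After division by a constant, $u_n$ and $w_n$ belong to $\Sol(\R^d\setminus\Omega_n,\R^d)$. Let $\ell$ denote the right-hand side of \eqref{eq:det}, and set
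$$m_n=\langle w_n\rangle_r+r,\qquad e_n=\Bigl|u_n-\frac{\langle u_n\rangle_r}{m_n}\,w_n\Bigr| .$$
Lemma \ref{l:sub}(a) gives $w_n\le Cm_n$, so $e_n\le2w_n\le Cm_n$. Averaging \eqref{eq:det} over $y\in B(x,r)$ gives $m_ne_n\le C\ell+r|u_n|$, so $e_n\le C\ell/m_n+Cr$. Use the first bound where $m_n\le\sqrt\ell$ and the second elsewhere. Then $e_n\le C(\sqrt\ell+r)$ on $\R^d$, for every $n$. For fixed $r$, the averages of $u_n$ and $w_n$ converge uniformly to those of $u_*$ and $w_*$. This proves \eqref{eq:DM}, with half the exponent of \eqref{eq:det}.

Suppose now that $w_*$ is continuous. Passing to the limit in \eqref{eq:det} shows that $u_*/w_*$ has a continuous representative on $\{w_*>0\}$. Since $|u_*|\le w_*$, the function $u_*$ then has a continuous representative on $\R^d$. Finally,
$$u_n-\frac{u_*}{w_*}w_n=(u_n-u_*W_n^\delta)-\frac{u_*}{w_*}(w_n-w_*W_n^\delta),$$
and Theorem \ref{t:1}(b) with $Q=\bar B(0,1)$ applies to both terms.
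\end{proof}

\section{Separated cavities: Proof of Theorem \ref{t:3}}\label{sec:sep}
By the proof of Lemma \ref{l:sub}, $\nu_n:=\Delta_pu_n$ is a nonnegative measure in $D$, supported on $\Gamma_n$. Let $\kappa_s=\capp(K_s,B_s)$. By \eqref{eq:cap}, $\kappa_s=(1+o(1))\capp(K_s)$ uniformly in $s$. We take $n$ so large that $r_s\le\rho_s/2$ and $\kappa_s\le2\capp(K_s)$ for all $s$.

\begin{lemma}\label{l:flux}
If $0\le c_1\le u_n\le c_2$ on $\partial B_s$, then
\begin{equation}\label{eq:flux}
c_1(1-V_s)\le u_n\le c_2(1-V_s)\ \mbox{ in }B_s,\qquad c_1^{p-1}\kappa_s\le\nu_n(K_s)\le c_2^{p-1}\kappa_s .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is the comparison principle. Let $g\le h$ be two of the three functions appearing in it, and let $0\le\phi\in C_0^\infty(B_s)$ equal $1$ near $K_s$. Test both equations with $\phi\min\{(h-g)/t,1\}$, subtract, and use monotonicity. Since $\nabla g=\nabla h$ a.e.\ on $\{g=h\}$, letting $t\downarrow0$ gives
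$$\int\bigl(|\nabla h|^{p-2}\nabla h-|\nabla g|^{p-2}\nabla g\bigr)\cdot\nabla\phi\le0 .$$
This says that $(\Delta_pg)(K_s)\le(\Delta_ph)(K_s)$. Testing the equation for $V_s$ with $V_s-\phi$ shows that $(\Delta_p(1-V_s))(K_s)=\int|\nabla V_s|^p=\kappa_s$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $G_n=D\setminus\bigcup_sB_s$; this set contains every sphere $\partial B_s$. We first check that
\begin{equation}\label{eq:wolff}
\mathcal I^{\nu_n}(x,\delta)\le CI_n(5\delta)\qquad\forall x\in G_n .
\end{equation}
Let $s$ be an anchor nearest to $x$. If $B(x,t)$ meets $K_{s'}$, then $|x-s'|\le2t$, because $r_{s'}\le|x-s'|/2$. Hence $\rho_s\le|x-s|\le2t$ and $|s-s'|\le4t$. So $\nu_n(B(x,t))=0$ for $t<\rho_s/2$, and $\nu_n(B(x,t))\le2\mu_n(B(s,5t))$ for all $t$, by \eqref{eq:flux} with $c_2=1$. This gives \eqref{eq:wolff}.

Assume \eqref{eq:W} and fix $z\in D$. Let $M_n(t)$ and $M(t)$ be the essential suprema of $u_n$ and $u_*$ on $B(z,t)$, and let $c=\lim_{t\downarrow0}M(t)$. For small $\delta$ and $x\in G_n\cap B(z,\delta)$, apply \eqref{eq:KM} with $R=2\delta$ to the superharmonic representative of $M_n(7\delta)-u_n$. By \eqref{eq:wolff},
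$$0\le M_n(7\delta)-u_n(x)\le C\bigl(M_n(7\delta)-M_n(\delta)\bigr)+CI_n(20\delta).$$
Convergence in $L^1_{loc}$ gives $\liminf_nM_n(\delta)\ge c$, and Lemma \ref{l:sub}(a) gives $\limsup_nM_n(7\delta)\le M(11\delta)$. Therefore
$$e(\delta):=\limsup_{n\to\infty}\sup_{G_n\cap B(z,\delta)}|u_n-c|\to0\qquad\mbox{as }\delta\to0 .$$
Applying Lemma \ref{l:flux} in the balls $B_s$ that meet $B(z,\delta/2)$, we obtain
\begin{equation}\label{eq:loc}
\limsup_{n\to\infty}\sup_{B(z,\delta/2)}\Bigl|u_n-c\Bigl(1-\sum_sV_s\Bigr)\Bigr|\le e(\delta).
\end{equation}
Since $V_s(x)\le\min\{1,(r_s/|x-s|)^\gamma\}$ and the $B_s$ are disjoint, $\sum_sV_s\to0$ in $L^1$. Thus $|u_*-c|\le e(\delta)$ a.e.\ in $B(z,\delta/2)$. It follows that $u_*$ has a continuous representative, with $u_*(z)=c$. Now \eqref{eq:single} follows from \eqref{eq:loc} by a finite covering.

In particular, $u_n=u_*(s)+o(1)$ on $\partial B_s$, uniformly in $s$. By \eqref{eq:flux}, $\nu_n(K_s)=(u_*(s)^{p-1}+o(1))\capp(K_s)$, so $\nu_n\overset{*}{\rightharpoonup}u_*^{p-1}\mu$. The weak continuity of Riesz measures gives $\Delta_pu_*=u_*^{p-1}\mu$.

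For the converse, \eqref{eq:single} and the positivity of $u_*$ provide $c_1>0$ such that $u_n\ge c_1$ on all the spheres $\partial B_s$ for large $n$. Hence $\nu_n(K_s)\ge c_1^{p-1}\capp(K_s)$. Let $x\in\partial B_s$ and $t\ge\rho_s$. Every anchor $s'\in B(s,t)$ has $\rho_{s'}\le t$, by disjointness, so $K_{s'}\subset B(x,3t)$. Thus $\nu_n(B(x,3t))\ge c_1^{p-1}\mu_n(B(s,t))$. The lower bound in \eqref{eq:KM} and then \eqref{eq:single} give
$$c_1\int_{\rho_s}^\delta\Bigl(\frac{\mu_n(B(s,t))}{t^{d-p}}\Bigr)^{\frac1{p-1}}\frac{dt}t
\le C\,\mathcal I^{\nu_n}(x,3\delta)\le C\Bigl(\sup_{B(x,9\delta)}u_n-u_n(x)\Bigr)\le C\operatorname*{osc}_{B(x,9\delta)}u_*+o(1),$$
uniformly in $s$. Since $u_*$ is continuous, \eqref{eq:W} follows.
\end{proof}

\section{Failure of the H\"older estimate: Proof of Theorem \ref{t:4}}\label{sec:ex}
For $p<2$, the linearized $p$-Laplacian conducts poorly where the gradient is large. We surround a thin cone by a layer of large gradient, so that a perturbation inside the cone decays very slowly toward the vertex.

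In this section $d\ge3$, $1<p<2-2/d$ and $B=B(0,1)$. We write $r=|x|$, and $\vartheta$ for the angle between $x$ and $e_1$. Positive constants $c$ may depend on the parameters already fixed.

\begin{lemma}\label{l:cone}
For every $\beta>0$ there is a function $Z_0=\log r+g(\vartheta)$, smooth in $\R^d\setminus\{0\}$ and even in $x_1$, with the following properties.

\noindent{\rm(a)} $\Delta_pZ_0\ge0$ in $\R^d\setminus\{0\}$.

\noindent{\rm(b)} Let $L$ be the linearization of $\Delta_p$ at $Z_0$. There are a cone $\mathcal C=\{x\neq0:\vartheta<\vartheta_0\}$ with $0<\vartheta_0<\pi/3$ and a function $h=r^{2\beta}\Psi(\vartheta)^2$, smooth on $\bar{\mathcal C}\setminus\{0\}$, such that $\Psi(0)=1$, $\Psi(\vartheta_0)=0$ and $Lh\ge c\,r^{2\beta-p}$ in $\mathcal C$.
\end{lemma}
\begin{proof}
(a) Put $\omega=\sin^{d-2}\vartheta$ and $m=(1+g'^2)^{(p-2)/2}$. In polar coordinates,
\begin{equation}\label{eq:polar}
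r^p\Delta_pZ_0=(d-p)m+\omega^{-1}(\omega mg')' .
\end{equation}
Let $0<\rho<\pi/18$. Choose a smooth function $\chi$ on $[0,\pi/2]$ that vanishes on $[0,\rho]$, increases to $1$ on $[\rho,2\rho]$, equals $1$ on $[2\rho,\pi/6]$, decreases to $0$ on $[\pi/6,\pi/3]$ in a way that does not depend on $\rho$, and vanishes afterwards. Define $g$ on $[0,\pi/2]$ by $g(0)=0$ and
$$\omega mg'=c_0\chi,$$
and extend it evenly about $\pi/2$. The map $t\mapsto t(1+t^2)^{(p-2)/2}$ is a diffeomorphism of $\R$, so $g$ is well defined and smooth. It is constant near $0$, $\pi/2$ and $\pi$. Fix $c_0=c_0(d,p)>0$ so small that $|g'|\le1$ and $c_0|\chi'|\le(d-p)\omega m$ on $[\pi/6,\pi/3]$. On the rest of $[0,\pi/2]$ we have $\chi'\ge0$. So (a) follows from \eqref{eq:polar} and symmetry.

(b) On the plane spanned by the radial and angular directions, the coefficient matrix of $L$ is $r^{2-p}T$, where
$$T=m\bigl(I+(p-2)\,\mathbf n\otimes\mathbf n\bigr),\qquad\mathbf n=(1,g')/\sqrt{1+g'^2}.$$
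Thus $(p-1)mI\le T\le mI$, and $k:=T_{12}/T_{22}$ is bounded in terms of $p$. Put $\beta'=\beta+d-p$. For $\zeta=r^\beta\Psi(\vartheta)$ and $F=\omega(\beta T_{12}\Psi+T_{22}\Psi')$, we have
$$r^{p-\beta}L\zeta=\beta'(\beta T_{11}\Psi+T_{12}\Psi')+\omega^{-1}F'.$$
So $L\zeta=0$ is equivalent to the linear system
\begin{equation}\label{eq:ode}
\Psi'+\beta k\Psi=\frac F{\omega T_{22}},\qquad F'+\beta'kF=-\beta\beta'\omega\,\frac{\det T}{T_{22}}\,\Psi .
\end{equation}
On $[0,\rho]$ it reduces to $(\omega\Psi')'=-\beta\beta'(p-1)\omega\Psi$, which does not involve $\rho$. Take the solution that is smooth at the pole and has $\Psi(0)=1$. For small $\rho$, we have $1/2\le\Psi\le1$ on $[0,\rho]$ and $F(\rho)\le-c\rho^{d-1}$. Here and in the next paragraph, the constants do not depend on $\rho$.

Suppose that $\Psi>0$ on $[0,3\rho]$, and let $K(\vartheta)=\int_\rho^\vartheta k=O(\rho)$. By \eqref{eq:ode}, $e^{\beta'K}F$ decreases on $[\rho,3\rho]$, so $F\le-c\rho^{d-1}$ there. Consequently $e^{\beta K}\Psi$ decreases on this interval too, starting from a value at most $1$. On $[2\rho,3\rho]$ we have $(g')^{p-1}\ge mg'\ge c\rho^{2-d}$, and therefore
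$$T_{22}\le(g')^{p-2}\le C\rho^{N},\qquad N:=\frac{(d-2)(2-p)}{p-1}.$$
By the first equation in \eqref{eq:ode}, $e^{\beta K}\Psi$ drops on $[2\rho,3\rho]$ by at least
$$c\,\rho\cdot\frac{\rho^{d-1}}{\rho^{d-2}\rho^N}=c\rho^{2-N}.$$
The assumption $p<2-2/d$ means exactly that $N>2$, so this is a contradiction for small $\rho$.

Fix such a $\rho$, and let $\vartheta_0\le3\rho$ be the first zero of $\Psi$. By uniqueness for \eqref{eq:ode}, $\Psi$ and $\Psi'$ have no common zero in $[0,\vartheta_0]$. Since $L\zeta=0$, the function $h=\zeta^2$ satisfies $Lh=2r^{2-p}\,T\nabla\zeta\cdot\nabla\zeta\ge c\,r^{2\beta-p}$ in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
Suppose that \eqref{eq:holder} holds for some $C_0,\alpha$, and apply Lemma \ref{l:cone} with $\beta=\alpha/4$. We first violate \eqref{eq:holder} for an equation with a potential, and then realize the potential by cavities.

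\medskip\noindent{\bf Step 1.} For $\lambda>0$, let $\mathcal N(Z)=\Delta_pZ+\lambda(p-1)|\nabla Z|^p$, so that
\begin{equation}\label{eq:exp}
\Delta_pe^{\lambda Z}=\lambda^{p-1}\mathcal N(Z)\,(e^{\lambda Z})^{p-1}.
\end{equation}
Consider $\lambda,t\in(0,\eta)$, with $\eta$ small, and a function $Z$ satisfying
\begin{equation}\label{eq:close}
r|\nabla(Z-Z_0)|+r^2|\nabla^2(Z-Z_0)|\le\eta\qquad\mbox{in }B\setminus\{0\}.
\end{equation}
Since $|\nabla Z_0|\ge1/r$ and $r|\nabla h|+r^2|\nabla^2h|=O(r^{2\beta})$, we have
$$\frac d{dt}\mathcal N(Z+th)=Lh+O(\eta r^{2\beta-p})\qquad\mbox{in }\mathcal C\cap B.$$
By Lemma \ref{l:cone}(b), we can fix $\eta$ so that for all such $\lambda,t,Z$,
\begin{equation}\label{eq:barrier}
\mathcal N(Z+th)\ge\mathcal N(Z)\qquad\mbox{in }\mathcal C\cap B.
\end{equation}

Fix $\lambda<\min\{\eta,\alpha/4\}$ and put $\mathsf q=\lambda^{p-1}\mathcal N(Z_0)$. This function is nonnegative, smooth off $0$, even in $x_1$ and homogeneous of degree $-p$. By Hardy's inequality, the Dirichlet problem for
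\begin{equation}\label{eq:pot}
\Delta_pu=\mathsf q\,|u|^{p-2}u
\end{equation}
in $H^{1,p}(B)$ has a unique solution, the minimizer of $\int(|\nabla u|^p+\mathsf q|u|^p)$, and the comparison principle holds. By \eqref{eq:exp}, and because a point has zero capacity, $v=e^{\lambda Z_0}$ solves \eqref{eq:pot} in $B$.

Let $u$ be the solution with boundary values $ve^{\eps x_1}$, and let $\tilde u$ be its reflection in the plane $\{x_1=0\}$. Comparison in $B$ and in the half-ball gives
$$e^{-\eps}v\le u\le e^\eps v\ \mbox{ in }B,\qquad u\ge\tilde u\ \mbox{ in }B\cap\{x_1>0\}.$$
We claim that $Z=\lambda^{-1}\log\tilde u$ satisfies \eqref{eq:close} if $\eps>0$ is small. For $j\ge0$, the functions $2^{j\lambda}\tilde u(2^{-j}x)$ solve \eqref{eq:pot} and lie between $e^{-\eps}v$ and $e^\eps v$. By the interior and boundary gradient estimates of \cite{To,Li}, they are bounded in some $C^{1,\kappa}$ on $\{1/2\le r\le1\}$, uniformly in $j$ and in $\eps\le1$. The same holds on a slightly larger annulus, intersected with $\bar B$ when $j=0$. So they converge to $v$ in $C^1$ as $\eps\to0$, uniformly in $j$. Since $\nabla v\ne0$, their equations are then uniformly elliptic, and Schauder estimates give uniform $C^{2,\kappa}$ bounds. The convergence therefore holds in $C^2$, which proves the claim.

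Fix such an $\eps$. By \eqref{eq:exp} and \eqref{eq:barrier}, $\tilde ue^{\lambda th}$ is a subsolution of \eqref{eq:pot} in $\mathcal C\cap B$. On the lateral boundary it equals $\tilde u\le u$. On the spherical part, $u/\tilde u=e^{2\eps x_1}\ge e^\eps\ge e^{\lambda th}$ if $t>0$ is small. Hence $u\ge\tilde ue^{\lambda th}$ in $\mathcal C\cap B$. For $x=re_1$ and $y=-x$, this gives
\begin{equation}\label{eq:lower}
u(x)v(y)-u(y)v(x)=v(x)\bigl(u(x)-\tilde u(x)\bigr)\ge c\,r^{2\lambda+2\beta},\qquad\mbox{where }2\lambda+2\beta<\alpha .
\end{equation}
Multiplying $u$ and $v$ by a constant, we may assume that they take values in $[0,1]$.

\medskip\noindent{\bf Step 2.} Choose continuous functions $\mathsf q_k\ge0$, compactly supported in $B\setminus\{0\}$, that increase to $\mathsf q$. Let $u^k,v^k$ solve \eqref{eq:pot} with $\mathsf q_k$ in place of $\mathsf q$, and with the boundary values of $u,v$. By lower semicontinuity and monotone convergence, their weak limit points minimize the energy with potential $\mathsf q$. So $u^k\to u$ and $v^k\to v$ in $L^1(B)$.

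Fix $k$. At each $s\in n^{-1}\mathbb Z^d$ with $\mathsf q_k(s)>0$, center a closed ball $K_s$ of $p$-capacity $n^{-d}\mathsf q_k(s)$, and let $\rho_s=1/(2n)$. The radii of these balls are $O(n^{-d/(d-p)})$, so the cavities are separated, with $\mu=\mathsf q_k\,dx$ and $I_n(\delta)=O(\delta^{p/(p-1)})$.

Let $u_n,v_n$ be $p$-harmonic in $B\setminus\Gamma_n$, vanish on $\Gamma_n$, and agree with $u,v$ on $\partial B$. They are bounded in $H^{1,p}(B)$, since $1-\sum_sV_s$ times a smooth extension of the boundary values is a competitor of bounded energy. By Theorem \ref{t:3} and uniqueness, $u_n\to u^k$ and $v_n\to v^k$ in $L^1(B)$.

By assumption, the pairs $u_n,v_n$ satisfy \eqref{eq:holder}. Letting $n\to\infty$ and then $k\to\infty$, we find that $u,v$ satisfy it for a.e.\ $x,y$, and by continuity for all $x,y\ne0$. This contradicts \eqref{eq:lower} as $r\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

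\noindent{\bf 1.} Random anchors show the difference between the local profile and the single-cavity ansatz. Let $1<p<d$. Let $S_n$ consist of $n$ independent uniform points on $\mathbb S^{d-1}$, and let $K_s=\bar B(s,r)$ with $r=n^{-1/(d-p)}$. Let $1-u_n$ be the $p$-equilibrium potential of $\Gamma_n=\bigcup_sK_s$, and put $u_*=1-U/2$, where $U(x)=\min\{1,|x|^{-\gamma}\}$.

\begin{cor}
In probability, $u_n\to u_*$ in $L^1_{loc}(\R^d)$, and $u_n-u_*W_n^{\delta_n}\to0$ locally uniformly if $\delta_n\to0$ slowly enough. On the other hand, \eqref{eq:single} holds in probability for some common radius $\rho_s=\rho(n)$, with $r\ll\rho\ll1$, if and only if $p>(d+1)/2$.
\end{cor}
\begin{proof}
Let $\rho=rn^b$, with $b>0$ so small that $n\rho^{d-1}\to0$. Call an anchor isolated if there is no other anchor within distance $2\rho$. The expected fraction of anchors that are not isolated is $O(n\rho^{d-1})=o(1)$. By the Chernoff bound and a union bound over anchors and dyadic radii, with probability tending to $1$ every ball $B(s,t)$ with $t\ge\rho$ contains at most $C(nt^{d-1}+\log n)$ anchors. On this event,
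$$I_n(\delta)\le C\delta+C(\log n)^{1/(p-1)}n^{-b\gamma}.$$
So every subsequence has a further subsequence along which, almost surely, Theorem \ref{t:3} applies to the union $\Gamma_n'$ of the isolated cavities. Here $\mu$ is the uniform measure on the sphere with mass $\capp(\bar B(0,1))$.

Let $1-u_n'$ be the equilibrium potential of $\Gamma_n'$; it is at most $U(x/2)$. The function $u_*$ solves $\Delta_pu_*=u_*^{p-1}\mu$, and by comparison it is the only continuous solution that tends to $1$ at infinity. Hence $u_n'\to u_*$ in $L^1_{loc}$. By subadditivity, $\capp(\Gamma_n)\le\capp(\Gamma_n')+o(1)$. The mean of the two potentials is admissible for $\Gamma_n'$, so the uniform convexity of $L^p$ gives $\|\nabla(u_n-u_n')\|_p\to0$. The Sobolev inequality and \eqref{eq:key} now prove the first statement.

If $p>(d+1)/2$, then $n^2\rho^{d-1}\to0$ for small $b$. With probability tending to $1$ all anchors are then isolated, and \eqref{eq:single} follows. If $p\le(d+1)/2$, then $n^2r^{d-1}\ge1$. The events $\{3r\le|s-s'|\le4r\}$, indexed by pairs of anchors, are pairwise independent. By the second moment method, one of them occurs with probability bounded away from $0$. In that case $u_n(s)=0$, while the ansatz at $s$ is at most $-4^{-\gamma}/2+o(1)$, for any choice of $\rho\gg r$.
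\end{proof}

\noindent{\bf 2.} If $\A$ is linear in $\xi$ and the right-hand sides vanish, then \eqref{eq:det} improves to \eqref{eq:holder}. Let $H(x,y)=u(x)v(y)-u(y)v(x)$, and let $M(R)$ be the supremum of $|H|$ over $B(z,R)\times B(z,R)$. If $M(R)>0$, choose $x_0,y_0\in B(z,R)$ with $|H(x_0,y_0)|\ge M(R)/2$. By linearity, $H(\cdot,y_0)/M(R)$ and $H(x_0,\cdot)/M(R)$ belong to $\Sol(\Gamma,B(z,R))$, and
$$H(x,y_0)H(x_0,y)-H(y,y_0)H(x_0,x)=H(x_0,y_0)H(x,y).$$
So \eqref{eq:det} gives $M(r_0R)\le M(R)/2$ for some $r_0=r_0(d,\Lambda)>0$, and iteration yields a H\"older bound.

\medskip
\noindent{\bf 3.} The right-hand sides in Theorems \ref{t:1} and \ref{t:2} need only be bounded, and need not converge. The theorems therefore apply to uniformly bounded solutions of equations with a continuous source term $f(u)$, including eigenfunctions with bounded eigenvalues.

\medskip
\noindent{\bf 4.} We have not optimized $\theta$, and we do not know whether \eqref{eq:holder} holds for the $p$-Laplacian when $2-2/d\le p\le d$ and $p\ne2$.

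\end{document}
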